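\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{{\it Proof}.\ }{\hfill$\square$\par\medskip}

\newcommand\RR{{\mathbb R}}
\newcommand\Sph{{\mathbb S}}
\newcommand\norm[1]{\|#1\|}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}

\title{Projectivities in Triangulated Manifolds:\\ Generators, Realization, and Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joswig proved that the reduced group of projectivities of a combinatorial manifold is generated by the transpositions around its odd faces of codimension~$2$. We remove the PL hypothesis. For an arbitrary triangulation of a closed $d$-manifold certain perfect groups must be added, and we determine exactly which permutation groups result. The original statement survives if and only if $d\le5$. We also prove a converse: a $(d+1)$-sheeted branched covering is defined by the projectivities of a triangulation if and only if, for every~$k$, the points with at most $k$ unbranched sheets form a set of dimension less than~$k$. Finally, this covering, together with the odd subcomplex and a marked sheet at each of its vertices, classifies combinatorial manifolds up to cross-flips.
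\end{abstract}

\section{Introduction}

In \cite{J} Joswig associates a permutation group $\Pi(\Delta)\le S_{d+1}$ with a strongly connected $d$-dimensional simplicial complex~$\Delta$. A labeling of the vertices of a facet can be carried across a ridge to a neighboring facet, and $\Pi(\Delta)$ records the effect of doing so along closed paths. The null-homotopic paths yield the \emph{reduced} group $\Pi_0(\Delta)$. The main result \cite[Theorem~3.2]{J} says that, for a combinatorial manifold, $\Pi_0(\Delta)$ is generated by the transpositions obtained by walking around the codimension-$2$-faces of odd degree. In particular, a combinatorial sphere without such faces is \emph{balanced}, that is, $(d+1)$-colorable. We strengthen this theorem in three ways.

The first concerns the hypothesis. Izmestiev and Joswig \cite[Theorem~3.2.2]{IJ} extended the theorem to locally strongly connected complexes in which the links of dimension at least~$2$ are simply connected. Triangulations of topological manifolds need not have this property. Theorem~\ref{thm:top} gives generators of $\Pi_0$ for all of them. Theorem~\ref{thm:groups} shows that the result is sharp on every closed triangulable manifold: the groups which occur are those generated by transpositions and by perfect subgroups with at least two fixed points. Consequently Joswig's statement holds for all triangulated manifolds of dimension $d\le5$, and it fails on~$\Sph^d$ for every $d\ge6$, as does the coloring criterion.

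The second is a converse. The projectivities are the monodromy of a branched covering, the \emph{partial unfolding} of~\cite{IJ}, and one would like to know which coverings arise. Izmestiev and Joswig treat $3$-manifolds with a link as the branch set. Witte~\cite{W} gives a construction over spheres, which we discuss in Section~\ref{sec:poly}. Theorem~\ref{thm:real} is a necessary and sufficient condition, valid in every dimension, for every polyhedral branch set, and over every locally strongly connected polyhedron.

The third is uniqueness. Izmestiev, Klee, and Novik~\cite{IKN} proved that PL homeomorphic balanced closed combinatorial manifolds are connected by local moves called cross-flips. This is the case of trivial monodromy. They asked about \emph{even} triangulations, those without odd faces, with a given monodromy. For surfaces there is a result of this kind by Kawarabayashi, Nakamoto, and Suzuki~\cite{KNS}; for even triangulations in higher dimensions see also~\cite{RT}. Theorem~\ref{thm:cross} classifies all closed combinatorial manifolds up to cross-flips, whether or not they have odd faces. The answer in the even case is affirmative.

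We begin with general complexes, for which we prove an extension lemma for twisted colorings and deduce the realization theorem. The next two sections deal with topological and with combinatorial manifolds. Then we turn to polytopes and close with some remarks. Four lemmas from PL topology are proved in the Appendix.

\section{Simplicial Complexes}

All complexes are finite, and $d\ge2$. A face is identified with its vertex set and, in joins, with the complex of its subsets. We write $\sd_\tau$ for starring at the face~$\tau$; starring at a vertex merely renames it. A \emph{stellar subdivision relative to} a subcomplex~$K$ is the result of a sequence of starrings at faces not in~$K$. The \emph{carrier} of a face of a subdivision is the smallest original face containing it.

As in \cite{IJ}, a pure $d$-complex $\Delta$ is \emph{locally strongly connected} if the star of each face, including the empty face, has a connected dual graph. This is a PL invariant property, it passes to links, and connected homology manifolds have it. It implies that a connected open subset of $\norm\Delta$ stays connected when a closed subpolyhedron of dimension at most $d-2$ is removed. Let $\Delta$ be such a complex.

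If two facets share a ridge, the \emph{perspectivity} between them is the bijection which fixes the ridge pointwise. Composing perspectivities along a facet path~$g$ gives the \emph{projectivity}~$\langle g\rangle$. The facet loops at a base facet~$\sigma_0$ yield the group $\Pi(\Delta)=\Pi(\Delta,\sigma_0)$, and the null-homotopic ones yield $\Pi_0(\Delta)$. A \emph{local group} at a non-empty face~$\tau$ is any subgroup
$$\langle g\rangle\,\Pi(\st\tau,\sigma)\,\langle g\rangle^{-1},$$
where $g$ leads from $\sigma_0$ to a facet $\sigma\supseteq\tau$. It is a copy of $\Pi(\lk\tau)$ with $\#\tau$ additional fixed points. A codimension-$2$-face is \emph{odd} if its link is not bipartite. In that case each of its local groups is generated by a transposition, and otherwise they are trivial. Let $N(\Delta)$ be the normal subgroup of $\Pi(\Delta)$ generated by these transpositions. Joswig's theorem states that $\Pi_0(\Delta)=N(\Delta)$ for combinatorial manifolds.

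Let $X=\norm\Delta$, and let $X^\circ$ be the complement of the $(d-2)$-skeleton. Take a copy $(\sigma,v)$ of $\sigma\cap X^\circ$ for each facet~$\sigma$ and each $v\in\sigma$, and glue these copies along the ridges according to the perspectivities. We obtain a $(d+1)$-sheeted covering $E_\Delta$ of~$X^\circ$, the restriction of the partial unfolding of~\cite{IJ}. Each loop in $X^\circ$ is homotopic there to a facet loop, whose monodromy is its projectivity. Since $\pi_1(X^\circ)\to\pi_1(X)$ is onto, $\Pi(\Delta)/\Pi_0(\Delta)$ is a quotient of $\pi_1(X)$.

\begin{lem}\label{lem:vertex}
The group $\Pi_0(\Delta)$ is generated by the local groups at the vertices.
\end{lem}

\begin{proof}
These groups generate a normal subgroup $H$ of $\Pi(\Delta)$, and $H\le\Pi_0(\Delta)$ because stars are contractible. The regular covering of $X^\circ$ with group $\Pi(\Delta)/H$ is trivial over the part in $X^\circ$ of each open vertex star. Two of these sets are disjoint or have a connected intersection. So the transition functions are constant, and the covering extends over~$X$. Hence loops which are null-homotopic in~$X$ have their projectivities in~$H$.
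\end{proof}

By a \emph{branched covering} of~$X$ we mean a finite, possibly disconnected, covering $E$ of $X\setminus B$, where $B$ is a closed subpolyhedron of dimension at most $d-2$. A \emph{regular sheet} at $x\in X$ is a germ at~$x$ of a continuous section over $X\setminus B$. The regular sheets correspond to the fixed points of the local monodromy group, and $r_E(x)$ denotes their number. We always extend $E$ over the points at which all sheets are regular. What remains of $B$ is the \emph{branch set}.

Suppose that $B$ is a subcomplex of some triangulation of~$X$. Then the regular sheets at an interior point of a face~$\tau$ are the sections over the open star of~$\tau$ with $B$ removed. Call this set $F(\tau)$. For $\tau\subseteq\sigma$ restriction is an injection $F(\tau)\to F(\sigma)$. In $E_\Delta$ each vertex~$v$ has a distinguished regular sheet $\varepsilon(v)$, made of the pieces $(\sigma,v)$.

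We abstract from this situation. A \emph{color system} on an arbitrary complex~$W$ assigns to each non-empty face~$\tau$ a finite set $F(\tau)$ of \emph{colors} with positive integer \emph{weights}, and to each inclusion $\tau\subseteq\sigma$ a weight-preserving injection $F(\tau)\to F(\sigma)$, compatibly with composition. We use the injections to compare colors within a common face. The total weight of $F(\tau)$ is written $w(\tau)$. A subdivision inherits a color system by way of the carriers. A \emph{partial coloring} chooses $c(v)\in F(v)$ for some vertices~$v$. It is \emph{proper} if no color occurs on any face more often than its weight. Unless stated otherwise, the sheets of a covering have weight~$1$.

For a constant set of colors of weight~$1$, extension theorems are due to Fisk~\cite{F}, Izmestiev~\cite{I}, Witte~\cite{W}, and Izmestiev, Klee, and Novik \cite[Theorem~3.1]{IKN}. Starring along a flag, as below, is the idea of the diamond operation of~\cite{IKN}. Here the flag is chosen locally, so that no ordering of the colors is needed.

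\begin{lem}\label{lem:elim}
Let $W$ have a proper partial coloring, and let $v$ be an uncolored vertex with $w(\tau)\ge\#\tau$ for all faces $\tau\ni v$. After starring at some faces which properly contain~$v$, the coloring extends properly to $v$ and to all new vertices.
\end{lem}

\begin{proof}
We define \emph{active} faces recursively, beginning with $\{v\}$. For an active face~$\tau$ choose a color $\varphi(\tau)\in F(\tau)$ which does not occur on~$\tau$. Declare a face $\tau\cup U$ active if all vertices of $U$ have the color $\varphi(\tau)$ and $\#U$ is the weight of this color. Inductively, the colors which occur on an active face~$\tau$ have total weight $\#\tau-1<w(\tau)$. So $\varphi(\tau)$ can be chosen.

Let $\sigma$ be a face containing~$v$. By properness an active face has at most one successor in~$\sigma$. Thus the active faces in~$\sigma$ form a chain
$$\{v\}=\tau_0\subset\tau_1\subset\dots\subset\tau_k,\qquad \tau_{j+1}=\tau_j\cup U_j,$$
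where $U_j$ consists of all vertices of $\sigma$ of color $\varphi(\tau_j)$. The color $\varphi(\tau_k)$ occurs on $\sigma$ less often than its weight.

Star $W$ at the active faces other than $\{v\}$, in order of decreasing dimension. Give the new vertex in~$\tau$ the color $\varphi(\tau)$, and give $v$ the color $\varphi(\{v\})$. Put $v_0=v$, and let $v_j$ be the new vertex in~$\tau_j$. For $j\ge1$ we have
\begin{equation}\label{eq:sd}
\sd_{\tau_j}\partial(\tau_j\cup U_j)=\partial\tau_j*\partial(\{v_j\}\cup U_j).
\end{equation}
Therefore $\sigma$ becomes
$$\partial(\{v_0\}\cup U_0)*\dots*\partial(\{v_{k-1}\}\cup U_{k-1})*\{v_k\}*(\sigma\setminus\tau_k).$$
For $j<k$ the color $\varphi(\tau_j)$ occurs only in the factor $\partial(\{v_j\}\cup U_j)$, whose faces have at most $\#U_j$ vertices. The color $\varphi(\tau_k)$ has gained one vertex, and the other colors have gained none. Hence the coloring is proper.
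\end{proof}

\begin{prp}\label{prp:ext}
Let $W$ have a color system, and let $K$ be a subcomplex with $w(\tau)\ge\#\tau$ for all faces $\tau\notin K$. Then each proper coloring of~$K$ extends to a proper coloring of a stellar subdivision of $W$ relative to~$K$.
\end{prp}

\begin{proof}
The inequalities persist under stellar subdivision relative to~$K$. Starring all faces outside~$K$ in order of decreasing dimension makes $K$ an induced subcomplex. The given coloring is then a proper partial coloring of the whole complex. Each application of Lemma~\ref{lem:elim} lowers the number of uncolored vertices by one.
\end{proof}

\begin{thm}\label{thm:real}
Let $T$ be a locally strongly connected $d$-complex, and let $E$ be a $(d+1)$-sheeted branched covering of $X=\norm T$. The following are equivalent.
\begin{enumerate}
\item $E\cong E_\Delta$ for some PL triangulation $\Delta$ of~$X$.
\item $\dim\{x\in X\mid r_E(x)\le k\}<k$ for every $k\ge0$, where $\dim\emptyset=-1$.
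\item $E\cong E_\Delta$ for some stellar subdivision $\Delta$ of~$T$.
\end{enumerate}
\end{thm}

\begin{proof}
At an interior point of a face $\tau\in\Delta$ the sheets $\varepsilon(v)$, for $v\in\tau$, are regular and distinct. So a point with at most $k$ regular sheets lies in the $(k-1)$-skeleton. Thus the first property implies the second.

Assume the second. After a stellar subdivision the branch set is a subcomplex of~$T$, see \cite[Chapter~1, Lemma~4]{Z}. On the interior of a face~$\tau$ the function $r_E$ has the constant value $\#F(\tau)$, so $\#F(\tau)\ge\#\tau$. Proposition~\ref{prp:ext} gives a stellar subdivision~$\Delta$ with a proper coloring~$c$. On each facet, $c$ is a bijection from the vertices to the sheets. Two facets which share a ridge give their remaining vertices the one sheet not used on the ridge. Hence $(\sigma,v)\mapsto c(v)$ is an isomorphism $E_\Delta\to E$, which takes $\varepsilon(v)$ to~$c(v)$. This proves the third property, and the third implies the first.
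\end{proof}

If $X$ is a PL manifold and the branch set is a locally flat submanifold of codimension~$2$, the second property just says that the meridians act as transpositions. In general it also restricts the monodromy at the singular points of the branch set.

\section{Topological Manifolds}

Manifolds are closed and connected. Let $\Delta$ be any simplicial complex homeomorphic to a $d$-manifold. We use two standard facts, see \cite[\S10.4]{D}. The link of each non-empty face is a homology manifold with the integral homology of a sphere of its dimension. If $d\ge3$, the vertex links are simply connected.

The \emph{perfect core} $G^\infty$ of a finite group~$G$ is the last term of its derived series. It maps onto each perfect quotient of~$G$.

\begin{lem}\label{lem:perfect}
Let $L$ be an $n$-dimensional homology manifold with the integral homology of $\Sph^n$, where $n\ge2$. Then $\Pi(L)/N(L)$ is perfect, and so $\Pi(L)=N(L)\,\Pi(L)^\infty$.
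\end{lem}

\begin{proof}
If $n=2$, then $\Pi_0(L)=N(L)$ by Lemma~\ref{lem:vertex}. If $n\ge3$, the image in $\Pi(L)/N(L)$ of a local group at a vertex~$v$ is a quotient of $\Pi(\lk v)/N(\lk v)$, which is perfect by induction. By Lemma~\ref{lem:vertex} these images generate $\Pi_0(L)/N(L)$. In both cases that group is perfect. So is $\Pi(L)/\Pi_0(L)$, being a quotient of $\pi_1(L)$. An extension of one perfect group by another is perfect.
\end{proof}

\begin{thm}\label{thm:top}
Let $\Delta$ be an arbitrary triangulation of a topological $d$-manifold. Then $\Pi_0(\Delta)$ is generated by the transpositions around the odd codimension-$2$-faces together with the perfect cores of the local groups at the edges. If $d\le5$, then $\Pi_0(\Delta)=N(\Delta)$.
\end{thm}

\begin{proof}
For $d=2$ this is Lemma~\ref{lem:vertex}. Let $d\ge3$. Vertex links are simply connected, so $\Pi(\lk v)=\Pi_0(\lk v)$. Applying Lemma~\ref{lem:vertex} to $\Delta$ and then to the vertex links shows that $\Pi_0(\Delta)$ is generated by the local groups at the edges. For $d=3$ the edges have codimension~$2$, and we are done. For $d\ge4$ apply Lemma~\ref{lem:perfect} to the link of each edge~$e$, noting that $N(\lk e)$ is carried into $N(\Delta)$. Finally, a local group at an edge embeds in $S_{d-1}$, which is solvable for $d\le5$.
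\end{proof}

There is no further restriction on the group, whatever the manifold.

\begin{thm}\label{thm:groups}
Let $M$ be a triangulable topological $d$-manifold. A permutation group $G\le S_{d+1}$ is the reduced group of projectivities of a triangulation of~$M$ if and only if $G$ is generated by transpositions and by perfect subgroups with at least two fixed points each. In this case the triangulation can be chosen with $\Pi=\Pi_0=G$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:top}. For sufficiency we first realize each generating subgroup on a sphere. Let $C_n$ be the boundary of the $(n+1)$-dimensional cross-polytope; it is balanced. The group of a join is the product of the groups of the factors \cite[Proposition~2.5]{J}. So the join of a $3$-cycle with $C_{d-2}$ realizes a single transposition.

Let $P\ne1$ be perfect with two fixed points. Then $P\le S_{d-1}$, and so $d-1\ge5$. We use a classical construction of homology spheres. Choose generators $x_1,\dots,x_m$ of~$P$, and write each $x_i$ as a product $u_i$ of commutators of words in the generators. The $2$-complex $Z$ of the presentation $\langle x_1,\dots,x_m\mid x_i=u_i\rangle$ is acyclic, and $\pi_1(Z)$ maps onto~$P$. Embed a triangulation of $Z$ in $\RR^{d-1}$, and let $H$ be the boundary of a regular neighborhood. By duality the PL manifold $H$ is a homology $(d-2)$-sphere. By general position $\pi_1(H)\cong\pi_1(Z)$. Thus $H$ has an unbranched $(d-1)$-sheeted covering with monodromy group~$P$, and Theorem~\ref{thm:real} gives a triangulation of~$H$ with $\Pi=P$. Its join with the $4$-cycle $C_1$ has the group $P$ with two additional fixed points. This join is homeomorphic to $\Sph^d$, since the double suspension of a homology sphere is a sphere~\cite{C,E}.

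Now let $G=\langle G_1,\dots,G_s\rangle$, where $G_i=\Pi(\Sigma_i,\sigma_i)$ for a triangulated $d$-sphere $\Sigma_i$ and a facet $\sigma_i$ labeled $0,\dots,d$. Let $Y$ be $C_d$ with two opposite facets removed. It is balanced, strongly connected, and homeomorphic to $\Sph^{d-1}\times[0,1]$. Take a balanced triangulation of~$M$ with $s$ disjoint facets, for instance an iterated barycentric subdivision. Remove these facets, and connect the $i$-th hole to $\Sigma_i\setminus\{\sigma_i\}$ by a copy $Y_i$ of~$Y$, matching the colors at one end and the labels at the other. By the generalized Schoenflies theorem~\cite{B}, $Y_i\cup(\Sigma_i\setminus\{\sigma_i\})$ is a ball. So the resulting complex $\Delta$ triangulates~$M$.

The remainder of $M$ and the $Y_i$ form a balanced, strongly connected subcomplex, within which projectivities preserve the colors. An excursion into $\Sigma_i\setminus\{\sigma_i\}$ permutes the colors as the corresponding facet loop at $\sigma_i$ in $\Sigma_i$ does. Hence $\Pi(\Delta)=G$. Each excursion can be closed up within~$Y_i$ to a loop in a ball, so $\Pi_0(\Delta)=G$, too.
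\end{proof}

\begin{cor}\label{cor:five}
Every even triangulation of $\Sph^d$ is balanced if and only if $d\le5$.
\end{cor}

\begin{proof}
A triangulated sphere is balanced exactly if its group $\Pi=\Pi_0$ is trivial \cite[Proposition~2.6]{J}. For $d\le5$ use Theorem~\ref{thm:top}. For $d\ge6$ there is a triangulation whose group is $A_5$, moving five points. It is not balanced, and it has no odd face since $A_5$ contains no transposition.
\end{proof}

The coloring criterion is sometimes stated for arbitrary triangulations, as in \cite[Corollary~2.3]{En}. For $d\ge6$ such statements have to be read in the PL category.

\section{Combinatorial Manifolds}

For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $d+1$ let $C_\lambda$ be the join of the boundaries of simplices of dimensions $\lambda_1,\dots,\lambda_m$. This is a $d$-sphere. Suppose that the facets of $C_\lambda$ are split into two shellable balls $D$ and~$D'$. A \emph{$\lambda$-flip} replaces an induced copy of~$D$ in a combinatorial $d$-manifold by~$D'$. For $\lambda=(d+1)$ these are the bistellar flips. For $\lambda=(1,\dots,1)$ they are the \emph{cross-flips} of~\cite{IKN}, applied here to complexes which need not be balanced. Isomorphic complexes are identified.

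We adapt the cobordism method of~\cite{IKN}. A bistellar flip takes place on a set $S=\alpha\sqcup\beta$ of $d+2$ vertices, where it replaces $\alpha*\partial\beta$ by $\partial\alpha*\beta$. A \emph{stack} is a sequence of bistellar flips in which no face reappears after having been removed. Its \emph{trace} is the simplicial complex formed by all the manifolds in the sequence and all the sets~$S$. The reverse of a stack is a stack.

Let $T$ be a combinatorial $d$-manifold with a color system, and let $K$ be a properly colored subcomplex. Assume that the weights of $F(\tau)$ form the partition~$\lambda$ for each face $\tau\notin K$. A \emph{completion} of~$T$ is a stellar subdivision relative to~$K$ with a proper coloring which extends that of~$K$. Completions exist by Proposition~\ref{prp:ext}.

\begin{prp}\label{prp:compl}
Any two completions $\Delta_0$ and $\Delta_1$ of~$T$ are connected by $\lambda$-flips.
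\end{prp}

\begin{proof}
Append starrings at all vertices outside~$K$ to both defining sequences. Always using fresh names for new vertices, we achieve that $\Delta_0$ and $\Delta_1$ have no common vertex outside~$K$. Thus $\Delta_0\cup\Delta_1$ is properly colored.

Replace each starring by the stack of Lemma~\ref{lem:star}. Every face created in one of these stacks contains a vertex introduced in that stack. So they combine to stacks from $T$ to $\Delta_0$ and from $T$ to~$\Delta_1$, whose traces meet only in~$T$. Reversing the first gives a stack from $\Delta_0$ to~$\Delta_1$. Let $W$ be its trace. The maps of Lemma~\ref{lem:star} compose to an inclusion-preserving map $p$ from the faces of~$W$ to those of~$T$. It is the carrier map on $\Delta_0$ and on~$\Delta_1$, and $p(\rho)\notin K$ whenever $\rho\notin K$.

Equip $W$ with the color system $\rho\mapsto F(p(\rho))\sqcup\{\infty\}$, where the new color $\infty$ has weight~$1$. Faces outside $K$ have total weight $d+2$. By Proposition~\ref{prp:ext} the coloring of $\Delta_0\cup\Delta_1$ extends properly to a stellar subdivision $W'$ relative to $\Delta_0\cup\Delta_1$. By Lemma~\ref{lem:stack}, $W'$ is the trace of a stack $\Delta_0=\Theta_0,\Theta_1,\dots,\Theta_n=\Delta_1$. On each $(d+1)$-simplex~$S$ of~$W'$ every color occurs with its full weight. In particular, $S$ has exactly one vertex of color~$\infty$.

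Now discard the color $\infty$, and apply the construction of Lemma~\ref{lem:elim}, in the $d$-skeleton of~$W'$, to each vertex which has lost its color. This is possible because faces outside~$K$ still have total weight $d+1$. No face contains two of these vertices, so the constructions do not interfere. They subdivide each $\Theta_i$ and leave $\Theta_0$ and $\Theta_n$ unchanged. In~$\partial S$ the chain of active faces continues until $\tau_k\cup U_k=S$, and then $U_0,\dots,U_k$ are the color classes of~$S$. By~(\ref{eq:sd}) the sphere $\partial S$ becomes
$$\partial(\{v_0\}\cup U_0)*\dots*\partial(\{v_k\}\cup U_k)\cong C_\lambda.$$
Let $D$ and $D'$ be the subdivisions of its halves $\alpha*\partial\beta\subseteq\Theta_{i-1}$ and $\partial\alpha*\beta\subseteq\Theta_i$. They are shellable, because starring preserves shellability \cite[Corollary~2.9]{PB}. The two halves are induced in $\Theta_{i-1}$ and $\Theta_i$, respectively, and induced subcomplexes remain induced under subdivision. So each bistellar flip has become a $\lambda$-flip.
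\end{proof}

A branched covering has \emph{type}~$\lambda$ if its sheets carry locally constant weights which form the partition~$\lambda$ in each fiber. It defines a color system on each triangulation in which the branch set is a subcomplex.

\begin{thm}\label{thm:lambda}
Let $\Delta$ and $\Gamma$ be combinatorial $d$-manifolds with a common subcomplex~$K$. Let $c$ and $c'$ be proper colorings of $\Delta$ and $\Gamma$ with respect to branched coverings $E$ and $E'$ of type~$\lambda$, whose branch sets are subcomplexes of~$K$. Suppose that a PL homeomorphism $f:\norm\Delta\to\norm\Gamma$ is the identity on~$\norm K$ and lifts to a weight-preserving isomorphism $E\to E'$ which takes $c(v)$ to $c'(v)$ for all vertices $v$ of~$K$. Then $\Delta$ and $\Gamma$ are connected by $\lambda$-flips.
\end{thm}

\begin{proof}
For $T$ as in Proposition~\ref{prp:compl} let $[T]$ be the $\lambda$-flip class of its completions. If $T'$ is a stellar subdivision of $T$ relative to~$K$, then a completion of $T'$ is one of~$T$, so $[T']=[T]$. By Lemma~\ref{lem:newman} it follows that $[U]=[T]$ for every subdivision $U$ of~$T$ which contains~$K$, with the inherited color system.

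After stellar subdivisions relative to~$K$, the subcomplex $K$ is induced in both manifolds. By Lemma~\ref{lem:straight}, $f$ is isotopic relative to $\norm K$ to a simplicial isomorphism $U\to U'$ between subdivisions of $\Delta$ and~$\Gamma$ which contain~$K$. The isotopy is stationary on the branch set, so the isomorphism of the coverings lifts along it. It continues to take $c(v)$ to $c'(v)$ for $v\in K$, since a small neighborhood of~$v$ stays in the open star of~$v$ throughout. Thus $U$ and $U'$ are isomorphic together with their color systems and the colorings of~$K$. We conclude that $[\Delta]=[U]=[U']=[\Gamma]$. Finally, $\Delta$ and $\Gamma$ are completions of themselves.
\end{proof}

The \emph{odd subcomplex} $\Delta_{\rm odd}$ is generated by the odd codimension-$2$-faces. For a combinatorial manifold it is the branch set of~$E_\Delta$, by Joswig's theorem applied to the links.

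\begin{thm}\label{thm:cross}
Two combinatorial $d$-manifolds $\Delta$ and $\Gamma$ are connected by cross-flips if and only if there is a PL homeomorphism $f:\norm\Delta\to\norm\Gamma$ such that
\begin{enumerate}
\item $f$ restricts to a simplicial isomorphism $\Delta_{\rm odd}\to\Gamma_{\rm odd}$, and
\item $f$ lifts to an isomorphism $E_\Delta\to E_\Gamma$ which takes $\varepsilon(v)$ to $\varepsilon(f(v))$ for each vertex $v$ of $\Delta_{\rm odd}$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:lambda} with $\lambda=(1,\dots,1)$, $K=\Delta_{\rm odd}$, and the colorings~$\varepsilon$.

For necessity let $\Gamma$ arise from $\Delta$ by replacing $D$ with~$D'$. Choose a PL homeomorphism~$f$ which is the identity outside the interior of~$D$. The coloring of the cross-polytope trivializes $E_\Delta$ over the interior of~$D$ and $E_\Gamma$ over that of~$D'$. The gluing to a facet outside is determined by the colors on a ridge of $\partial D=\partial D'$, so it is the same in both cases. Hence $f$ lifts to an isomorphism which is the identity over the facets outside~$D$. The branch sets correspond under~$f$ and avoid the interiors of the two balls, so they coincide. Each of their vertices~$v$ lies in a facet outside~$D$, so $\varepsilon(v)$ is preserved.
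\end{proof}

Together with Theorem~\ref{thm:real} this settles the question from~\cite{IKN}.

\begin{cor}
The cross-flip classes of even combinatorial triangulations of a PL $d$-manifold $M$ correspond bijectively to the homomorphisms $\pi_1(M)\to S_{d+1}$, up to conjugation and PL self-homeomorphisms of~$M$.
\end{cor}

On a surface an odd vertex has only one regular sheet, so the covering alone is a complete invariant. In dimension~$3$ the condition on the sheets $\varepsilon(v)$ is already indispensable. Take a triangulation of $\Sph^3$ containing a graph $K$ which consists of two disjoint copies of $K_{2,4}$. As $K$ is a cycle modulo~$2$, the linking number modulo~$2$ defines a double covering branched along~$K$. Add two trivial sheets $0$ and~$1$, and color $K$ properly with these two sheets. We may give the vertices of degree~$4$ the same color in both copies, or different colors. By Proposition~\ref{prp:ext} and the proof of Theorem~\ref{thm:real}, we get two triangulations with the same odd subcomplex~$K$ and isomorphic coverings. The sheets $\varepsilon(v)$ of the four vertices of degree~$4$ lie in one component of the covering in the first case, but not in the second. So the two triangulations are not connected by cross-flips.

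\section{Polytopes}\label{sec:poly}

A stellar subdivision of the boundary of a simplex is isomorphic to the boundary of a polytope. Theorem~\ref{thm:real} therefore has the following consequence.

\begin{cor}
Up to a PL homeomorphism of the base, a $(d+1)$-sheeted branched covering of~$\Sph^d$ comes from the boundary of a simplicial $(d+1)$-polytope if and only if it has the second property of Theorem~\ref{thm:real}.
\end{cor}

The sufficiency in this special case should be credited to Witte \cite[Theorem~2.1]{W}, who proceeds along a shelling of the sphere and also colors by fixed points of the local monodromy. The statement in the arXiv version asks of the monodromy only that the meridians be transpositions, but the proof uses the inequalities $\#F(\tau)\ge\#\tau$. These are not automatic. Suspend a connected $4$-sheeted branched covering of~$\Sph^2$ whose meridians are transpositions. The resulting covering of $\Sph^3$ has no regular sheet at the poles, so it comes from no triangulation.

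Joswig \cite[Corollary~4.4]{J} attaches to a simple polytope the partition formed by the orbit sizes of its group of projectivities, and he realizes each partition by a product of simplices. These products are normal forms in the following sense.

\begin{cor}
Let $\Delta$ and $\Gamma$ be PL homeomorphic combinatorial manifolds such that the orbit sizes of both $\Pi(\Delta)$ and $\Pi(\Gamma)$ form the partition~$\lambda$. Then $\Delta$ and $\Gamma$ are connected by $\lambda$-flips. In particular, if $P$ is a simple polytope of dimension at least~$3$ with partition~$\lambda$, then $\partial P^*$ is connected to $C_\lambda$ by $\lambda$-flips.
\end{cor}

\begin{proof}
The orbits correspond to the components of~$E_\Delta$. Color each vertex~$v$ by the component containing $\varepsilon(v)$, weighted by its number of sheets. This is a proper coloring with respect to the trivial covering of type~$\lambda$. Do the same for~$\Gamma$, and apply Theorem~\ref{thm:lambda} with $K$ empty.
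\end{proof}

\section{Concluding Remarks}

For a trivial covering, the complexes with a proper coloring are Stanley's balanced complexes of type~$\lambda$, see~\cite{S}. In this case Theorem~\ref{thm:lambda} interpolates between the theorem of Pachner~\cite{P} and that of Izmestiev, Klee, and Novik. We do not claim that the intermediate spheres can be chosen polytopal.

Theorem~\ref{thm:groups} determines the possible groups $\Pi_0$ on each manifold, and hence the possible groups $\Pi$ on each simply connected manifold. It does not determine the possible pairs $(\Pi,\Pi_0)$ when the fundamental group is non-trivial.

\section{Appendix}

The following lemmas are variants of known facts. The first two correspond to the theory of shellable pseudo-cobordisms in~\cite{IKN}. The last two amount to a relative form of Alexander's theorem, compare Turaev and Viro~\cite{TV}. We include proofs because we have to keep track of the color systems.

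The flip on $S=\alpha\sqcup\beta$, with $\alpha,\beta\ne\emptyset$, applies to a combinatorial manifold if the sets $S-b$, for $b\in\beta$, are facets and $\beta$ is not a face. It replaces these facets by the sets $S-x$, for $x\in\alpha$. A sequence of flips is a stack if and only if each $\beta$ is absent from all earlier manifolds.

\begin{lem}\label{lem:stack}
Let $W$ be the trace of a stack from $\Delta$ to~$\Gamma$, and let $\tau\in W$ be non-empty. Then $\sd_\tau W$ is the trace of a stack from $\sd_\tau\Delta$ to $\sd_\tau\Gamma$. Here $\sd_\tau$ has no effect on a complex which does not contain~$\tau$.
\end{lem}

\begin{proof}
Let $a$ be the new vertex. Keep each flip with $\tau\not\subseteq S$. If $\tau\subseteq S=\alpha\sqcup\beta$, list $\tau$ as $t_1,\dots,t_m$ with the elements of $\beta$ first. Replace the flip by those on $S_j=S-t_j+a$, for $j=1,\dots,m$, where
$$\beta_j=(\beta\setminus\tau)\cup\{t_1,\dots,t_{j-1}\}\cup
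\begin{cases}\{a\}&\text{if $t_j\in\beta$,}\\ \emptyset&\text{if $t_j\in\alpha$.}\end{cases}$$
Both $\beta_j$ and $S_j\setminus\beta_j$ are non-empty. For $l<j$ the facet $S_j-t_l=S_l-t_j$ is created at step~$l$ and removed at step~$j$. The other facets to be removed are exactly the facets of $\sd_\tau(\alpha*\partial\beta)$, each once, and the other facets created are exactly those of $\sd_\tau(\partial\alpha*\beta)$. The carrier of $\beta_j$ contains~$\beta$, so $\beta_j$ does not occur before these $m$ steps. It does not lie in $S_l$ for $l<j$ either, because it contains~$t_l$. Hence all the flips apply and form a stack.
\end{proof}

\begin{lem}\label{lem:star}
Let $\sigma$ be a non-empty face of a combinatorial manifold $T$ with vertex set~$V$. There is a stack from $T$ to $\sd_\sigma T$ such that each face $\rho\notin T$ of its trace has a vertex outside~$V$ and satisfies $\rho\cap V\in\st\sigma$. Consequently, $\rho\mapsto\sigma\cup(\rho\cap V)$ extends the identity of~$T$ to an inclusion-preserving map from the trace to~$T$, which is the carrier map on $\sd_\sigma T$.
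\end{lem}

\begin{proof}
Every combinatorial sphere is the boundary of a shellable ball in which it is an induced subcomplex; see \cite[Theorem~5.8]{P} and \cite[\S2.4]{IKN}. Choose such a ball $\Omega$ for $\lk\sigma$, with new interior vertices. If $\sigma$ is a facet, let $\Omega$ be a point. Replacing $\st\sigma$ by $\partial\sigma*\Omega$ gives a combinatorial manifold~$T'$.

Let $G_1,\dots,G_m$ be a shelling of~$\Omega$, and let $R_j\subsetneq G_j$ be the minimal new face of~$G_j$. Starting from $T'$, perform the flips on $S_j=\sigma\cup G_j$ with $\beta_j=\sigma\cup R_j$. The facet $S_j-b$ belongs to $T'$ if $b\in\sigma$. If $b\in R_j$, it is created at the step of the other facet of $\Omega$ through $G_j-b$, which comes earlier. The face $\beta_j$ is new. So this is a stack from $T'$ to~$T$, with trace $T\cup(\sigma*\Omega)$.

Starring at $\sigma$ with a new vertex~$a$ yields, by Lemma~\ref{lem:stack}, a stack from $T'$ to $\sd_\sigma T$ in which all faces created contain~$a$. The reverse of the first stack followed by the second is therefore a stack. The assertions about~$\rho$ hold because $\lk\sigma$ is induced in~$\Omega$.
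\end{proof}

\begin{lem}\label{lem:newman}
Let $U$ be a subdivision of~$T$ which contains the subcomplex $K$ of~$T$. Then $U$ and $T$ are connected by starrings at faces outside~$K$ and their inverses. The complexes in the sequence have inclusion-preserving maps to~$T$ which commute with the carrier maps of the starrings, beginning with the carrier map of~$U$ and ending with the identity.
\end{lem}

\begin{proof}
Let $U_r$ agree with $U$ on $K$ and on the $r$-skeleton of~$T$, and subdivide each remaining face, in order of increasing dimension, as a cone over its boundary. Then $U_{\dim T}=U$, and $U_0$ is a stellar subdivision of $T$ relative to~$K$.

Let $\sigma\notin K$ be an $r$-face of~$T$, with $r\ge1$. Its subdivision is an induced ball $Y$ in~$U_r$. The faces which contain an interior face of~$Y$ lie in a join $Y*L$, where $L$ is spanned by the cone points of the faces properly containing~$\sigma$. Every combinatorial ball can be turned into the cone over its boundary by starrings at interior faces and their inverses \cite[Theorems~3.6 and~4.5]{L}. Join these moves with~$L$. At each stage send an interior face of the ball to~$\sigma$, and send its union with a non-empty face of~$L$ to the carrier of the latter. All other faces keep their images. Doing this for each~$\sigma$ leads from $U_r$ to~$U_{r-1}$ as required.
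\end{proof}

\begin{lem}\label{lem:straight}
Let $K$ be an induced subcomplex of two complexes $\Delta$ and~$\Gamma$, and let $f:\norm\Delta\to\norm\Gamma$ be a PL homeomorphism which is the identity on~$\norm K$. Then $f$ is isotopic relative to $\norm K$ to a simplicial isomorphism between subdivisions which contain~$K$. Whenever $f$ maps a subcomplex of $\Delta$ onto a subcomplex of~$\Gamma$, each stage of the isotopy maps the former onto the latter.
\end{lem}

\begin{proof}
We use induction on the number of vertices of~$K$. If there are none, $f$ itself will do. Otherwise choose a vertex $v\in K$ and $\delta>0$. Let $\ell$ be linear on the simplices of~$\Delta$, with the value $-\delta$ at~$v$, the value $0$ at the other vertices of~$K$, and the value $1$ at the remaining vertices. Define $\ell'$ on $\Gamma$ in the same way.

Take a subdivision $U$ of~$\Delta$ whose simplices $f$ maps linearly into simplices of~$\Gamma$. The functions $\ell$ and $\ell'\circ f$ agree on~$\norm K$. Since $K$ is induced, for small~$\delta$ both are positive at the vertices of~$U$ outside~$\norm K$. So they have the same sign at each vertex of~$U$. Star the edges with one negative and one positive end, in a fixed order, at the zeros of~$\ell$. Sliding the new vertices along these edges to the zeros of $\ell'\circ f$ is an isotopy which preserves each simplex of~$U$ and fixes~$\norm K$. After composing $f$ with it, we may assume that $\ell$ and $\ell'\circ f$ have the same sign everywhere.

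Next star each edge of $\Delta$ from $v$ to a vertex outside~$K$ at the zero of~$\ell$, and do likewise in~$\Gamma$. The subcomplex $K$ remains induced, and the sets $\{\ell<0\}$ and $\{\ell'<0\}$ become the open stars of~$v$. Thus $f$ matches the open stars, their complements, and the links of~$v$. By the Alexander trick we isotope $f$ on the star, relative to the link, to the cone over its restriction to the link. This isotopy is stationary on $\norm K$ and respects the subcones matched by~$f$. Finally, apply the induction hypothesis to the complements of the open stars and to $K$ with $v$ deleted. The resulting isotopy respects the link of~$v$, and also its link in each pair of matched subcomplexes. Extend the isotopy and the subdivisions by coning from~$v$.
\end{proof}

\end{document}
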